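\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsthm}

\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cc}{\mathfrak{c}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Non-archimedean Banach spaces with few operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
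\subjclass[2020]{46S10; 47S10; 46B03}

\begin{abstract}
For real Banach spaces, the hyperplane problem, the Schroeder-Bernstein problem,
and the scalar-plus-compact problem have separable counterexamples. Over a
complete non-archimedean field there are no counterexamples of countable type,
and there are none at all if the valuation is discrete. We show that over every
densely valued field, for instance over $\Cp$, all three problems have
counterexamples among the closed subspaces of $\ell^\infty$. More precisely,
every Banach algebra of countable type is the Calkin algebra of such a subspace.
Over $\Cp$ every such algebra is also the algebra of all bounded operators on
some infinite dimensional Banach space. In particular, there is an infinite
dimensional $\Cp$-Banach space whose only bounded operators are the scalars.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

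Several classical problems about Banach spaces ask how many operators an
infinite dimensional space has to carry. Is it isomorphic to its closed
hyperplanes? Is it \emph{decomposable}, that is, the direct sum of two infinite
dimensional closed subspaces? Does it have an operator which is not the sum of a
scalar and a compact operator? The Schroeder-Bernstein problem asks whether two
spaces are isomorphic as soon as each is isomorphic to a complemented subspace
of the other. Over $\RR$ the four answers are negative (see \cite{Go1} for (i),
\cite{GM1} for (ii), \cite{AH} for (iii), and \cite{Go2} for (iv)).

\begin{known}
Among the infinite dimensional separable real Banach spaces there are (i) one
which is not isomorphic to its hyperplanes, (ii) one which is indecomposable,
(iii) one on which every operator is a scalar plus a compact operator, and (iv)
two nonisomorphic ones which are complemented in each other.
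\end{known}

The same problems can be posed over a complete non-archimedean field $K$, where
the basic structure theorem points in the opposite direction (\cite{NFA} \S10).

\begin{known}
Let $E$ be a $K$-Banach space. If the valuation of $K$ is discrete, or if $E$ is
of countable type, then $E$ is isomorphic to $c_0(I)$ for some set $I$.
\end{known}

This leaves the densely valued fields, such as $\Cp$, and the spaces which are
not of countable type, such as $\ell^\infty$. One has to exclude a degeneracy.
If $K$ is not spherically complete then $\ell^\infty/c_0$ has no nonzero bounded
linear form (\cite{vRo} Cor.\ 4.3), so that $K \oplus \ell^\infty/c_0$ is not
isomorphic to its only closed hyperplane. We therefore pose the problems for
\emph{polar} spaces, which are those isomorphic to a closed subspace of some
$\ell^\infty(I)$. Over a spherically complete field every Banach space is polar.
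We know of no densely valued field for which any of the four problems had been
decided. The closest result seems to be that, over such a field, every operator
from $\ell^\infty$ to $c_0$ is compact (\cite{vRo} Chap.\ 5). We decide them for
all fields.

\begin{thmA}
The following conditions on $K$ are equivalent.

(i) The valuation of $K$ is discrete.

(ii) Every infinite dimensional polar Banach space is isomorphic to its closed
hyperplanes.

(iii) Every infinite dimensional polar Banach space is decomposable.

(iv) Every infinite dimensional polar Banach space has an operator which is not
a scalar plus a compact operator.

(v) Two polar Banach spaces are isomorphic if each is isomorphic to a
complemented subspace of the other.
\end{thmA}

Let $\cL(E)$ denote the algebra of bounded operators on $E$ and $\cC(E)$ the
ideal of compact ones. The counterexamples come from the fact that the
\emph{Calkin algebra} $\cL(E)/\cC(E)$ can be prescribed. For archimedean results
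of this kind see \cite{Mot}.

\begin{thmB}
Suppose that $K$ is densely valued, and let $A$ be a unital $K$-Banach algebra
of countable type. There is an infinite dimensional closed subspace
$E \subseteq \ell^\infty$ on which $A$ acts in such a way that
$\cL(E) = A \oplus \cC(E)$. In particular, the Calkin algebra of $E$ is
topologically isomorphic to $A$.
\end{thmB}

If one gives up polarity then the compact operators can be removed as well. The
case $A = K$ of the next result is an analog, for Banach spaces, of the rigid
subspace of $L_0$ constructed by Kalton and Roberts in \cite{KR}.

\begin{thmC}
Suppose that $K$ is densely valued and has a countable dense subset, for example
$K = \Cp$. For every unital $K$-Banach algebra $A$ of countable type there is an
infinite dimensional $K$-Banach space $E$ such that $\cL(E)$ is topologically
isomorphic to $A$.
\end{thmC}

By the Hahn-Banach theorem the conclusion of Theorem C fails for $A = K$ over a
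spherically complete field. We do not know whether it holds over all the other
fields.

The spaces in \cite{GM1} and \cite{AH} are hereditarily indecomposable, which is
impossible here since every infinite dimensional space contains $c_0$. We build
$E$ by a transfinite induction which predicts an unwanted operator from
countably many data and then adjoins a vector to which this operator cannot be
extended. This general scheme is familiar from module theory (\cite{CG}) and
from nonseparable real Banach spaces (\cite{She}, \cite{Kos}). Our main idea is
to use a real number as the obstruction. Given an unwanted operator $T$ we find
a subspace $V$, a constant $N > 0$, and for \emph{every} $r > 0$ a vector $x_r$,
such that $Tx_r$ would have to lie at distance exactly $Nr$ from $V + Ax_r$. A
small ultrametric space realizes few distances. We can therefore adjoin $x_r$
for a new value of $r$, and make sure that the distance $Nr$ never appears
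afterwards. Cosets of the value group are also used to tell vectors apart in
Keller's construction \cite{Kel}, over a field with a valuation of infinite
rank. Our argument needs a countable value group. For a general $K$ we construct
$E$ over a small subfield and control all its scalar extensions at once. No
axioms beyond ZFC are used.

\subsection*{Notations and preliminaries}

All valued fields are complete for a nontrivial non-archimedean absolute value
with values in $\RR_{\geq 0}$. We call such a field \emph{small} if it has a
countable dense subset. A small field has cardinality $\cc := 2^{\aleph_0}$ and
a countable value group.

All seminorms are ultrametric; their values need not lie in $|K|$. An
\emph{operator} is a bounded linear map, and it is \emph{compact} if it is a
limit in norm of operators of finite rank. We write $d(y,V)$ for the distance
from a vector $y$ to a subspace $V$. A space is of \emph{countable type} if it
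has a dense subspace of at most countable dimension. A family $(y_j)$ is
\emph{$t$-orthogonal} if
$\|\sum \lambda_j y_j\| \geq t \max \|\lambda_j y_j\|$ for all finite linear
combinations. We use the following standard facts.
\begin{itemize}
\item[(F1)] Let $0<t<1$. Every finite dimensional normed space has a
$t$-orthogonal basis. In a Banach space of countable type every finite
dimensional subspace is the image of a projection of norm $\leq t^{-1}$
(\cite{vRo} Thms.\ 3.15 and 3.16).
\item[(F2)] Every valued field $F$ has a spherically complete extension $L$ with
the same value group. An $F$-linear map of norm $\leq 1$ from a subspace of a
normed $F$-vector space into $L$ extends to the whole space with norm $\leq 1$
(Krull and Ingleton; \cite{vRo} Thms.\ 4.49 and 4.8).
\item[(F3)] For every Banach space $U$ the quotient
$\ell^\infty(\NN,U)/c_0(\NN,U)$ is spherically complete (\cite{vRo} Thm.\ 4.1).
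\end{itemize}

Banach algebras are unital and nonzero. We always renorm a Banach algebra $A$ of
countable type so that it has a finite or countable orthonormal basis
$a_1 = 1, a_2, \ldots$. To see that this is possible, use (F1) and the structure
theorem to find an equivalent vector space norm with an orthonormal basis
$b_1 = 1, b_2, \ldots$. Let $C \geq 1$ bound the multiplication, and put
$a_l := c b_l$ for $l \geq 2$, where $0 < |c| \leq C^{-1}$. The structure
constants for the basis $(a_l)$ have absolute value $\leq 1$. Hence the norm for
which this basis is orthonormal is submultiplicative. An \emph{$A$-module} is a
Banach space with a unital left action of $A$ such that
$\|ay\| \leq \|a\| \|y\|$.

\section{A transfinite construction}

\subsection{Extension of scalars}

Let $L/F$ be an extension of valued fields, and let $p$ be a seminorm on an
$F$-vector space $G$. For $z \in G \otimes_F L$ we let $p_L(z)$ be the infimum
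of $\max_j |\lambda_j| p(g_j)$ over all expressions
$z = \sum_j g_j \otimes \lambda_j$. Inequalities between seminorms are preserved
by $p \mapsto p_L$. A bounded $F$-linear map from $G$ into a seminormed
$L$-vector space extends $L$-linearly with the same bound. The following
properties are well known (cf.\ \cite{NFA} \S17).

\begin{lemma}\label{tensor}
We have:
\begin{itemize}
\item[i.] if $\lambda_1, \ldots, \lambda_m \in L^\times$ are $t$-orthogonal over
$F$ then
$p_L(\sum_j g_j \otimes \lambda_j) \geq t \max_j |\lambda_j| p(g_j)$; in
particular, $p_L(g \otimes 1) = p(g)$;
\item[ii.] $(p \circ f)_L = p_L \circ (f \otimes \mathrm{id})$ for every linear
map $f : G' \to G$;
\item[iii.] $d(\,\cdot\,,V)_L = d(\,\cdot\,, V \otimes_F L)$ for every subspace
$V \subseteq G$;
\item[iv.] the map $\ell^\infty(F) \otimes_F L \to \ell^\infty(L)$ is isometric.
\end{itemize}
\end{lemma}
\begin{proof}
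i. Let $\sum_k g'_k \otimes \lambda'_k$ be another expression of the same
tensor, and let $s<1$. By (F1) the $j$th coordinate form on
$\sum_i F\lambda_i$ extends to a form $\psi$ on
$\sum_i F\lambda_i + \sum_k F\lambda'_k$ of norm $\leq (st|\lambda_j|)^{-1}$.
Now use that $g_j = \sum_k \psi(\lambda'_k) g'_k$.

ii. and iv. By (F1) every tensor has, for every $t<1$, an expression as in i.
For such an expression the two quantities to be compared both lie between $tM$
and $M$, where $M$ is the corresponding maximum.

iii. The right hand side is at most the left hand side by the definition of the
latter. The left hand side is at most $p_L$ and vanishes on $V \otimes_F L$,
which gives the other inequality.
\end{proof}

For a normed space $G$ we let $G_L$ denote the completion of $G \otimes_F L$. By
the lemma we may view $V_L$ as a closed subspace of $G_L$, and distances do not
change under extension of scalars. If $G \subseteq \ell^\infty(F)$ then $G_L$ is
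the closed $L$-span of $G$ in $\ell^\infty(L)$.

\subsection{Omitting distances}

By a \emph{chain} in a Banach space $G$ we mean an increasing family $(G_j)$ of
closed subspaces, indexed by an ordinal, which has dense union and in which
$G_j$ is the closure of $\bigcup_{i<j} G_i$ whenever $j$ is a limit. Chains are
preserved by extension of scalars.

\begin{lemma}\label{chain}
Let $(G_j)$ be a chain in $G$, and suppose that $\rho > 0$ is the distance from
a vector of $G$ to $G_0$. Then, for some $j$, it is the distance from a vector
of $G_{j+1}$ to $G_j$.
\end{lemma}
\begin{proof}
The set $Y := \{y \in G : d(y,G_0) = \rho\}$ is stable under the addition of
vectors of norm $< \rho$. Hence it meets a member of the chain, and the least
index of such a member is a successor $j+1$. Any $y \in Y \cap G_{j+1}$
satisfies $d(y,G_j) \leq \rho$. If this inequality were strict then $Y$ would
meet $G_j$.
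\end{proof}

For the rest of this subsection let $F$ be a small field, $B$ an $F$-Banach
algebra with an at most countable orthonormal basis, $X$ a $B$-module, and
$E_0 \subseteq X$ a closed submodule of countable type.

\begin{definition}
A \emph{probe} is a triple $(V,\Lambda,(x_r)_{r>0})$ which consists of a closed
subspace $V \subseteq X$ of countable type, a countable subgroup
$|F^\times| \subseteq \Lambda \subseteq \RR_{>0}$, and vectors $x_r \in X$ such
that
\[
 d(ax_r,V) = r\|a\| \qquad \text{for all $a \in B$ and $r>0$.}
\]
\end{definition}

\begin{proposition}\label{omit}
Let $\cP$ be a set of at most $\cc$ probes. There is a closed submodule
$E_0 \subseteq E \subseteq X$ with the following property. For every
$(V,\Lambda,(x_r)) \in \cP$ with $V \subseteq E$ there exists an $r>0$ such
that:
\begin{itemize}
\item[i.] $x_r \in E$;
\item[ii.] $d(y,(V+Bx_r)_L) \notin \Lambda r$ for every extension $L/F$ with
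$|L^\times| \subseteq \Lambda$ and every $y \in E_L$.
\end{itemize}
\end{proposition}
\begin{proof}
We may assume that $\cP \neq \emptyset$. We list its elements as
$(V_\alpha,\Lambda_\alpha,(x_{\alpha,r}))_{\alpha<\cc}$ in such a way that each
of them occurs for unboundedly many $\alpha$. Starting from $E_0$, and taking
closures of unions at limit ordinals, we construct an increasing family of
closed submodules $E_\alpha$. Each $E_\alpha$ will be the closed span of at most
$\max(|\alpha|,\aleph_0)$ vectors. We call $\alpha$ \emph{active} if
$V_\alpha \subseteq E_\alpha$. If $\alpha$ is not active we put
$E_{\alpha+1} := E_\alpha$.

Let $\alpha$ be active, and write $V := V_\alpha$. Adjoining the generators of
$E_\alpha$ to $V$ one at a time gives a chain $(G_j)$ in $E_\alpha$ with
$G_0 = V$ and $G_{j+1} = G_j + Fy_j$. Put $s_j := d(y_j,G_j)$. By Lemmas
\ref{tensor} and \ref{chain}, for every $L/F$, the nonzero distances from
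vectors of $(E_\alpha)_L$ to $V_L$ lie in $\bigcup_j |L^\times| s_j$. We choose
a positive real number
\begin{equation}\label{fresh}
 r_\alpha \ \notin\ \bigcup_j \Lambda_\alpha s_j \ \cup
 \bigcup_{\beta<\alpha \text{ active}} \Lambda_\beta r_\beta \ .
\end{equation}
This is possible since the right hand side has cardinality at most
$\max(|\alpha|,\aleph_0) < \cc$. We put $x := x_{\alpha,r_\alpha}$ and
$E_{\alpha+1} := E_\alpha + Bx$.

Suppose that $|L^\times| \subseteq \Lambda_\alpha$, and let
$y \in (E_\alpha)_L$ and $0 \neq a \in B_L$. By Lemma \ref{tensor} we have
$d(ax,V_L) = r_\alpha \|a\|$. This number lies in $\Lambda_\alpha r_\alpha$,
whereas $d(y,V_L)$ does not. Therefore
\[
 d(y+ax,V_L) = \max \big( d(y,V_L),\, r_\alpha\|a\| \big) \ .
\]
Minimizing over $a$ we obtain that
\begin{itemize}
\item[(a)] if $|L^\times| \subseteq \Lambda_\alpha$ then no distance from a
vector of $(E_{\alpha+1})_L$ to $(V+Bx)_L$ lies in $\Lambda_\alpha r_\alpha$.
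\end{itemize}
Taking $L=F$ and minimizing over $y$ we obtain
$d(ax,E_\alpha) = r_\alpha\|a\|$. This shows that $E_{\alpha+1}$ is closed and,
by Lemma \ref{tensor}, that
\begin{itemize}
\item[(b)] for every $L/F$ the nonzero distances from vectors of
$(E_{\alpha+1})_L$ to $(E_\alpha)_L$ lie in $|L^\times| r_\alpha$.
\end{itemize}

Now put $E := \bigcup_{\alpha<\cc} E_\alpha$. Since $\cc$ has uncountable
cofinality, $E$ is closed and each of its subspaces of countable type lies in
some $E_\alpha$. A probe in $\cP$ with $V \subseteq E$ therefore occurs at an
active index $\alpha$, and we take $r := r_\alpha$. Then i. holds. For ii. we
apply Lemma \ref{chain} to the chain
\[
 (V+Bx_r)_L \subseteq (E_{\alpha+1})_L \subseteq (E_{\alpha+2})_L
 \subseteq \ldots
\]
in $E_L$. A distance in $\Lambda r$ cannot occur at the first step because of
(a). It cannot occur at a later step because of (b), since \eqref{fresh} shows
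that $|L^\times| r_\beta \cap \Lambda_\alpha r_\alpha = \emptyset$ for every
active $\beta > \alpha$.
\end{proof}

\subsection{Sequences with a prescribed radius}

We put $t_i := 2^{-2^{-i}/3}$ for $i \geq 1$. These numbers increase to $1$ and
satisfy $\prod_i t_i^{-3} = 2$.

\begin{lemma}\label{scale}
Let $(w_i)_{i \geq 1}$ be nonzero vectors in a normed space over a densely
valued field $F$, and let $r>0$. There are multiples $v_i \in Fw_i$ such that
\[
 r < \|v_i\| \leq 2r, \qquad \|v_{i+1}\| < t_i^2 \|v_i\|, \qquad\text{and}\qquad
 \lim_i \|v_i\| = r \ .
\]
\end{lemma}
\begin{proof}
Put $\rho_i := r \prod_{j \geq i} t_j^{-3}$ and choose $v_i$ with
$t_i\rho_i < \|v_i\| \leq \rho_i$.
\end{proof}

\section{Prescribing the Calkin algebra}

\subsection{The essential seminorm}\label{setup}

Let $K$ be densely valued, and let $A$ be a $K$-Banach algebra with orthonormal
basis $a_1 = 1, a_2, \ldots$. We fix a small and densely valued closed subfield
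$F \subseteq K$ which contains the structure constants of $A$. The closed
$F$-span $B$ of the $a_l$ is an $F$-Banach algebra with $B_K = A$.

The continuous dual $B'$ is a $B$-module via $(a\varphi)(c) := \varphi(ca)$.
Hence so is $X := \ell^\infty(\NN,B')$. We use the values on the $a_l$ as
coordinates on $B'$. After numbering the resulting coordinates of $X$ we have an
isometric identification $X = \ell^\infty(F)$. Let $E_0$ be the closed submodule
generated by $c_0(F)$. It is of countable type.

In this subsection and the next, $E$ is any closed submodule with
$E_0 \subseteq E \subseteq X$. Then $A$ acts on $E_K \subseteq \ell^\infty(K)$.
For $b \in \cL(E_K)$ we define
\[
 \|b\|_e := \inf_W \ \sup_{0 \neq y \in E} \frac{d(by,W_K)}{\|y\|} \ ,
\]
where $W$ runs over the finite dimensional $F$-subspaces of $E$. This is a
seminorm on the $K$-vector space $\cL(E_K)$, and $\|b\|_e \leq \|b\|$.

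\begin{lemma}\label{ess}
We have:
\begin{itemize}
\item[i.] if $\|b\|_e = 0$ then $b$ is compact;
\item[ii.] $\|a\|_e = \|a\|$ and $\|a+C\| \geq \|a\|$ for all $a \in A$ and
$C \in \cC(E_K)$;
\item[iii.] if $T \in \cL(E_K)$ does not lie in $A + \cC(E_K)$ then
$\inf_{a \in A} \|T-a\|_e > 0$.
\end{itemize}
\end{lemma}
\begin{proof}
i. Choose $W_n$ with $d(by,W_{n,K}) \leq \|y\|/n$ for all $y \in E$, and hence
for all $y \in E_K$. The closed span of the $W_{n,K}$ is of countable type and
contains the image of $b$. By (F1) it has a projection $P_n$ onto $W_{n,K}$ of
norm $\leq 2$. Then $\|b - P_n b\| \leq 2/n$.

ii. Write $a = \sum_l \lambda_l a_l \neq 0$ and choose $l$ with
$|\lambda_l| = \|a\|$. Let $y_n \in c_0(F) \subseteq \ell^\infty(\NN,B')$ have
the $l$th coordinate form of $B$ as its $n$th component and zero elsewhere. Then
$\|y_n\| = 1$. The vectors $ay_n$ have disjoint supports, and they have norm
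$\|a\|$ since one of their coordinates is $\lambda_l$. Vectors at distance
$<\|a\|$ from distinct $ay_n$ are linearly independent. Hence almost all $ay_n$
are at distance $\|a\|$ from any given finite dimensional subspace. Both
assertions follow.

iii. Otherwise $T$ is a limit, for $\|\ \|_e$, of a sequence in $A$. By ii. this
sequence converges to some $a \in A$, and $T-a$ is compact by i.
\end{proof}

\subsection{Separating vectors}

Let $\cM \subseteq \cL(E_K)$ be a finite dimensional $K$-subspace on which
$\|\ \|_e$ is a norm. We show that this norm can be read off, up to a factor
close to $1$, from a single vector.

\begin{lemma}\label{upper}
Let $0<t<1$ and $y_1, \ldots, y_n \in E$. Every finite dimensional subspace of
$E$ is contained in a finite dimensional subspace $W \subseteq E$ such that, for
all $b \in \cM$, we have:
\begin{itemize}
\item[i.] $d(by,W_K) \leq t^{-1} \|b\|_e \|y\|$ for all $y \in E$;
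\item[ii.] $d(by_j,W_K) \leq \frac{1}{2} \|b\|_e \|y_j\|$ for
$1 \leq j \leq n$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a $t^{1/2}$-orthogonal basis of $(\cM,\|\ \|_e)$. It suffices to have the
inequalities for its finitely many members, with the right hand sides multiplied
by $t^{1/2}$. For large $W$ the first one then holds by the definition of
$\|\ \|_e$, and the second one since $E \otimes_F K$ is dense in $E_K$.
\end{proof}

\begin{lemma}\label{lower}
Let $0<t<1$, let $n \geq 1$, and let $W \subseteq E$ be a finite dimensional
subspace. There is a nonzero $w \in E$ whose first $n$ coordinates vanish and
such that
\[
 d(bw,W_K) \geq t \|b\|_e \|w\| \qquad\text{for all $b \in \cM$.}
\]
\end{lemma}
\begin{proof}
We argue by induction on $\dim \cM$, the case $\cM = 0$ being trivial. Fix $s<1$
with $s^8 > \max(t,\frac{1}{2})$. We may enlarge $W$ so that it satisfies Lemma
\ref{upper} for the constant $s$ and the first $n$ standard basis vectors of
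$c_0(F)$. Pick $0 \neq b_1 \in \cM$. There is a $y \in E$ with
$d(b_1y,W_K) > s\|b_1\|_e\|y\|$. By Lemma \ref{upper}.ii this distance does not
change if we replace the first $n$ coordinates of $y$ by zero. The resulting
vector $w_1$ therefore satisfies $d(b_1w_1,W_K) > s \|b_1\|_e \|w_1\|$.

We apply (F1) to $\cM$ with the seminorm $b \mapsto d(bw_1,W_K)$, after dividing
by its kernel. This gives a decomposition $\cM = Kb_1 \oplus \cM'$ such that
\[
 d\big((\lambda b_1 + b')w_1,W_K\big) \geq s^2 \|\lambda b_1\|_e \|w_1\|
 \qquad\text{for all $\lambda \in K$ and $b' \in \cM'$.}
\]
Choose $W' \supseteq W$ as in Lemma \ref{upper} for the constant $s$ and the
vector $w_1$. Let $w'$ be given by the induction hypothesis for $\cM'$, $s$,
$n$, and $W'$. As $F$ is densely valued we may assume that
$s^7\|w_1\| < \|w'\| < s^6\|w_1\|$. We put $w := w_1+w'$, so that
$\|w\| = \|w_1\|$. Let $b = \lambda b_1 + b' \neq 0$.

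\textit{First case:} $\|\lambda b_1\|_e \geq s^3\|b\|_e$. Then
\[
 d(bw_1,W_K) \geq s^5\|b\|_e\|w\| > s^{-1}\|b\|_e\|w'\| \geq d(bw',W_K) \ ,
\]
and hence $d(bw,W_K) \geq s^5\|b\|_e\|w\|$.

\textit{Second case:} $\|\lambda b_1\|_e < s^3\|b\|_e$. Then
$\|b'\|_e = \|b\|_e$. The three terms of $bw = b'w' + \lambda b_1w' + bw_1$
satisfy
\[
 d(b'w',W'_K) \geq s\|b\|_e\|w'\|, \quad
 d(\lambda b_1w',W'_K) \leq s^2\|b\|_e\|w'\|, \quad
 d(bw_1,W'_K) \leq \tfrac{1}{2}\|b\|_e\|w\| \ .
\]
Since $s\|w'\| > s^8\|w\| > \frac{1}{2}\|w\|$ the first term strictly dominates.
Therefore $d(bw,W_K) \geq d(bw,W'_K) \geq s^8\|b\|_e\|w\|$.
\end{proof}

\subsection{The realization theorem}

Consider any sequence $\mathbf{w} = (w_i)$ of nonzero vectors in
$X = \ell^\infty(F)$ such that the first $i$ coordinates of $w_i$ vanish. For
each $\mathbf{w}$ and each $r>0$ we fix multiples $v_i$ as in Lemma \ref{scale},
and we put
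\[
 x_r(\mathbf{w}) := \sum_{i \geq 1} v_i \ \in X \ .
\]
The sum is finite in each coordinate, and
$\|\sum_{j>i} v_j\| \leq \|v_{i+1}\|$. Let $\cP$ be the set of all probes of
the form $(V,\Lambda,(x_r(\mathbf{w}))_r)$. Each of $V$, $\Lambda$, and
$\mathbf{w}$ is determined by a sequence in $X$ or in $\RR$. Hence $\cP$ has
cardinality at most $\cc$. From now on $E$ denotes a module provided by Prop.\
\ref{omit} for this set $\cP$. Theorem B is contained in the following result.

\begin{theorem}\label{main}
We have $\cL(E_K) = A \oplus \cC(E_K)$, and the map
$A \to \cL(E_K)/\cC(E_K)$ is isometric.
\end{theorem}
\begin{proof}
Because of Lemma \ref{ess}.ii we only have to exclude the existence of an
operator $T \notin A + \cC(E_K)$. Suppose that $T$ is one. Let $\cM_i$ be the
$K$-span of $T$ and the $a_l$ with $l \leq i$. By Lemma \ref{ess} the seminorm
$\|\ \|_e$ is a norm on $\cM_i$.

\textit{Step 1: We attach a subspace and a sequence to $T$.} Using Lemmas
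\ref{upper} and \ref{lower} alternately we find finite dimensional subspaces
$W_1 \subseteq W_2 \subseteq \ldots$ of $E$ and nonzero vectors $w_i \in E$,
whose first $i$ coordinates vanish, such that for all $b \in \cM_i$ we have
\begin{align*}
 d(by,W_{i,K}) &\leq t_i^{-1}\|b\|_e\|y\| \quad\text{for $y \in E$}, \\
 d(bw_j,W_{i,K}) &\leq \tfrac{1}{2}\|b\|_e\|w_j\| \quad\text{for $j<i$}, \\
 d(bw_i,W_{i,K}) &\geq t_i\|b\|_e\|w_i\| \ .
\end{align*}
Let $V \subseteq E$ be the closure of $\bigcup_i W_i$. Let $r>0$ be arbitrary,
and write $x := x_r(\mathbf{w}) = \sum_i v_i$. For $b \in \cM_i$ we have
\begin{equation}\label{term}
 t_i\|v_i\|\,\|b\|_e \ \leq\ d(bv_i,W_{i,K}) \ \leq\ t_i^{-1}\|v_i\|\,\|b\|_e \ .
\end{equation}
We claim that, provided $x \in E$ or $b \in A$, we also have
\begin{equation}\label{rest}
 d(bx - bv_i, W_{i,K}) \ \leq\ t_i^{-1}\|v_{i+1}\|\,\|b\|_e \ .
\end{equation}
Indeed, each $bv_j$ with $j<i$ contributes at most
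$\frac{1}{2}\|v_j\|\|b\|_e \leq r\|b\|_e$. The tail $z := \sum_{j>i} v_j$ has
norm $\leq \|v_{i+1}\|$. If $x \in E$ then $z \in E$, and we use the first of
the three inequalities above. If $b \in A$ we use
$\|bz\| \leq \|b\|\|z\| = \|b\|_e\|z\|$ instead.

For $b \neq 0$ the upper bound in \eqref{rest} is strictly smaller than the
lower bound in \eqref{term}. Hence $d(bx,W_{i,K}) = d(bv_i,W_{i,K})$. Letting
$i$ go to infinity we conclude, under the same proviso, that
\begin{equation}\label{exact}
 d(bx,V_K) = r\|b\|_e \qquad\text{for $b \in \textstyle\bigcup_i \cM_i$.}
\end{equation}
By continuity and Lemma \ref{tensor} it follows in particular that
$d(ax_r(\mathbf{w}),V) = r\|a\|$ for all $a \in B$ and all $r>0$.

\textit{Step 2: We complete these data to a probe.} Let $K_1 \subseteq K$ be the
smallest closed subfield which contains $F$ and the coordinates of all the
$Tw_i$. It is small. Let $\cD_i$ be the $K_1$-span of $T$ and the $a_l$ with
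$l \leq i$. We equip $\cD := \bigcup_i \cD_i$ with the norm $\|\ \|_e$, and we
let $N$ denote the distance in $\cD$ from $T$ to the $K_1$-span of all the
$a_l$. By Lemma \ref{ess}.iii we have $N>0$. Let $\Lambda$ be the countable
group generated by $|K_1^\times|$ and $N$. Note that none of these objects
depends on $r$.

By Step 1 the triple $(V,\Lambda,(x_r(\mathbf{w})))$ belongs to $\cP$. We now
fix the $r$ which Prop.\ \ref{omit} provides for it. Then
$x := x_r(\mathbf{w})$ lies in $E$, so that \eqref{rest} holds for all
$b \in \cM_i$.

\textit{Step 3: We produce a forbidden distance.} By (F2) there are a
spherically complete extension $L/K_1$ with
$|L^\times| = |K_1^\times| \subseteq \Lambda$ and a $K_1$-linear map
$\pi : K \to L$ of norm $\leq 1$ which is the identity on $K_1$. Applying it to
the coordinates gives a $K_1$-linear map
$\pi : \ell^\infty(K) \to \ell^\infty(L)$ of norm $\leq 1$. This map fixes
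$\ell^\infty(K_1)$ and sends $G_K$ into $G_L$ for every subspace
$G \subseteq \ell^\infty(F)$.

For $b \in \cD$ the vectors $bv_i$ lie in $\ell^\infty(K_1)$. We define
$L$-linear maps
\[
 \Phi : \cD \otimes_{K_1} L \longrightarrow E_L \qquad\text{and}\qquad
 \Psi_i : \cD \otimes_{K_1} L \longrightarrow \ell^\infty(L)
\]
by $\Phi(b \otimes 1) := \pi(bx)$ and $\Psi_i(b \otimes 1) := bv_i$. Let
$\|\ \|$ be the extension of $\|\ \|_e$ to $\cD \otimes_{K_1} L$. By Lemma
\ref{tensor}, for $b \in \cD_i$, the distance in \eqref{term} can be computed
over $K_1$. By the same lemma the inequalities then extend to $L$ and give
\[
 t_i\|v_i\|\,\|b\| \ \leq\ d(\Psi_i(b),W_{i,L}) \ \leq\ t_i^{-1}\|v_i\|\,\|b\|
 \qquad\text{for $b \in \cD_i \otimes_{K_1} L$.}
\]
Applying $\pi$ to \eqref{rest} and extending $L$-linearly we obtain, for the
same $b$, that
\[
 d(\Phi(b) - \Psi_i(b), W_{i,L}) \ \leq\ t_i^{-1}\|v_{i+1}\|\,\|b\| \ .
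\]
Exactly as for \eqref{exact} it follows that $d(\Phi(b),V_L) = r\|b\|$ for all
$b \in \cD \otimes_{K_1} L$. On the other hand we have
$\Phi(a_l \otimes 1) = a_lx$, and these vectors together with $V$ span a dense
subspace of $(V+Bx)_L$. Using Lemma \ref{tensor} once more we find that
\[
 d\big(\Phi(T \otimes 1),(V+Bx)_L\big)
 = r \cdot d\Big(T \otimes 1, \sum_l a_l \otimes L\Big) = rN \in \Lambda r \ .
\]
This contradicts Prop.\ \ref{omit}.ii.
\end{proof}

\begin{remark}
The space $E$ depends only on $F$ and $B$. Hence the identity
$\cL(E_L) = B_L \oplus \cC(E_L)$ holds simultaneously for all extensions $L/F$.
\end{remark}

\section{Applications and complements}

\subsection{The four problems}

The \emph{index} of a linear map with finite dimensional kernel and cokernel is
the difference of their dimensions. It is additive under composition. If $C$ is
a compact operator then $1+C$ has index zero. To see this write $C = C_0 + C_1$
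with $C_0$ of finite rank and $\|C_1\|<1$, so that $1+C$ is an invertible map
plus a map of finite rank.

\begin{proposition}\label{scalar}
If $K$ is densely valued then there is an infinite dimensional closed subspace
$E \subseteq \ell^\infty$ with $\cL(E) = K \oplus \cC(E)$. It is indecomposable,
and it is not isomorphic to any of its proper closed subspaces.
\end{proposition}
\begin{proof}
Apply Theorem B with $A = K$. For every projection $P$ on $E$ one of $P$ and
$1-P$ is compact, and a compact projection has finite rank. Let $T = \lambda+C$
be an isomorphism from $E$ onto a closed subspace. A compact operator on an
infinite dimensional space is not bounded below, so $\lambda \neq 0$. Hence $T$
has index zero and is surjective.
\end{proof}

For the Schroeder-Bernstein problem we use the double shift, as Gowers and
Maurey do in \cite{GM2}.

\begin{proposition}\label{SB}
If $K$ is densely valued then there are two nonisomorphic closed subspaces of
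$\ell^\infty$ each of which is isomorphic to a complemented subspace of the
other.
\end{proposition}
\begin{proof}
Let $(e_n)_{n \geq 1}$ be the standard basis of $c_0$, put $e_n := 0$ for
$n \leq 0$, and let $p_n$ be the coordinate projection onto $Ke_n$. For
$m \in \ZZ$ we define $S_m \in \cL(c_0)$ by $S_me_n := e_{n+2m}$ for $n \geq 1$.
This operator has index $-2m$. Let $J$ be the closed span of the matrix units,
and let $A$ be the closed span of $J$ and the $S_m$. We have
$S_mS_{m'} - S_{m+m'} \in J$ and
$d(\sum_m \lambda_mS_m,J) = \max_m|\lambda_m|$. Hence $A$ is a Banach algebra of
countable type, $J$ is an ideal in $A$, and $S_m \mapsto z^m$ identifies $A/J$
with the affinoid algebra $K\langle z,z^{-1}\rangle$.

We claim that any $u \in A$ which is invertible modulo $J$ has even index on
$c_0$. The units of $K\langle z,z^{-1}\rangle$ are of the form
$\lambda z^m(1+h)$ with $\|h\|<1$. So there is an element
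$u' = \lambda S_m(1+H)$ of $A$, with $\lambda \in K^\times$ and $\|H\|<1$, which
is inverse to $u$ modulo $J$. Then $u'u$ has index zero and $u'$ has index
$-2m$, which proves the claim.

Let $E$ be given by Theorem B for this algebra, and put $E' := (1-p_1)E$. Since
$S_{-1}S_1 = 1$ and $S_1S_{-1} = 1-p_1-p_2$, the space $E$ is isomorphic to the
complemented subspace $(1-p_1-p_2)E$ of $E'$. Suppose that $E$ and $E'$ are
isomorphic. Then there are $u,v \in \cL(E)$ with $vu = 1$ and $uv = 1-p_1$.
Applying the algebra homomorphism $\cL(E) = A \oplus \cC(E) \to A$ we may assume
that $u,v \in A$. But then $u$ is invertible modulo $J$ and has index $-1$ on
$c_0$, contradicting the claim.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $K$ is densely valued then (ii), (iii), and (iv) fail by Prop.\ \ref{scalar},
and (v) fails by Prop.\ \ref{SB}. Suppose that the valuation is discrete. Every
Banach space is then isomorphic to some $c_0(I)$, and $|I|$ is the least
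cardinality of a subset with dense span. This cardinal does not increase on
passing to a complemented subspace. If it is infinite then it does not change on
passing to a closed hyperplane. This gives (v) and (ii). A partition of $I$ into
two infinite subsets gives (iii) and (iv).
\end{proof}

\subsection{Prescribing the algebra of all operators}

In this subsection $K$ is small and densely valued, and we apply Prop.\
\ref{omit} with $F = L = K$ and $B = A$. We let $E_0 := c_0(\NN,A)$, which we
embed diagonally into the $A$-module
\[
 X := \ell^\infty(\NN,E_0)/c_0(\NN,E_0) \ .
\]
This module has cardinality $\cc$, and it is spherically complete by (F3). Every
$a \in A$ acts with operator norm $\|a\|$ on each submodule which contains
$E_0$.

\begin{lemma}\label{hole}
Let $V \subseteq X$ be a closed subspace of countable type, let $\Sigma$ be a
nonempty countable set of nonzero operators on $V$, and let $r>0$. There is an
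$x \in X$ such that $d(\tilde{b}x,V) = r\|b\|$ for every $b \in \Sigma$ and
every extension $\tilde{b} : V+Kx \to X$ of $b$ which has the same norm as $b$.
\end{lemma}
\begin{proof}
Since $K$ is small, $V$ has a countable dense subset $Y$. Let
$(b_i,y_i)_{i \geq 1}$ run through $\Sigma \times Y$. By Lemma \ref{scale} we
find $v_i \in V$ which have the properties listed there and satisfy
$\|b_iv_i\| \geq t_i\|b_i\|\|v_i\|$. Put $u_0 := 0$. By the ultrametric
inequality we can inductively choose $u_i \in \{u_{i-1}, u_{i-1}+v_i\}$ such
that $\|b_iu_i - y_i\| \geq \|b_iv_i\|$. The closed balls of radius
$\|v_{i+1}\|$ around the $u_i$ are nested. Let $x \in X$ be a common point.

For $b$ and $\tilde{b}$ as in the assertion we have
$\|\tilde{b}x - bu_i\| \leq \|b\|\|v_{i+1}\|$ for all $i$. Hence
$d(\tilde{b}x,V) \leq r\|b\|$. If $b_i = b$ then
$\|bu_i-y_i\| > \|b\|\|v_{i+1}\|$, and therefore
$\|\tilde{b}x-y_i\| = \|bu_i-y_i\| > r\|b\|$. The corresponding $y_i$ run
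through $Y$, which gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem C]
For all $V$, $\Sigma$, and $r$ as in Lemma \ref{hole} we fix a vector
$x_r(V,\Sigma)$ with the stated property. Let $\cP$ be the set of all probes of
the form $(V,\Lambda,(x_r(V,\Sigma))_r)$. An operator on $V$ is determined by
countably many of its values, so $\cP$ has cardinality at most $\cc$. Let $E$ be
given by Prop.\ \ref{omit}. It contains $E_0$ and hence is infinite dimensional,
and $A$ is a closed subalgebra of $\cL(E)$.

Suppose that there is a $T \in \cL(E) \setminus A$, and put $N := d(T,A) > 0$.
Choose a countable dense subset $\Sigma$ of $(A+KT) \setminus \{0\}$ such that
$\Sigma \cap A$ is dense in $A$. For each $b \in \Sigma$ choose a sequence of
nonzero vectors $y \in E$ along which $\|by\|/\|y\|$ tends to $\|b\|$. Let
$V \subseteq E$ be the smallest closed subspace which contains all these vectors
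and is stable under $A$ and $T$. It is of countable type, and restriction to $V$
preserves the norm of each $b \in \Sigma$. Put $x_r := x_r(V,\Sigma|_V)$, and
let $\Lambda$ be generated by $|K^\times|$ and $N$.

The elements of $\Sigma \cap A$ act on all of $X$ without increase of norm. So
Lemma \ref{hole} and continuity show that $(V,\Lambda,(x_r))$ is a probe in
$\cP$. Let $r$ be given by Prop.\ \ref{omit}. Since $x_r \in E$, the lemma now
applies to every element of $\Sigma$. By continuity we have $d(bx_r,V) = r\|b\|$
for all $b \in A+KT$. It follows that
\[
 d(Tx_r,V+Ax_r) = rN \in \Lambda r \ ,
\]
which contradicts Prop.\ \ref{omit}.ii. Hence $\cL(E) = A$.
\end{proof}

\begin{remark}
No nonzero element of $A$ acts with finite rank on $E_0$. The spaces of Theorem
C therefore have no nonzero bounded linear form, whereas those of Theorem B are
normed by their coordinate forms.
\end{remark}

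\end{document}
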